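# Second-order integration of infinitesimal 2-braidings by comparing one coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp proved that a strict, totally symmetric infinitesimal 2-braiding integrates modulo $h^3$, by explicit formulas, to a braided monoidal 2-category if and only if it is coherent. His proof expands the polytope axioms one at a time. We give a short proof that treats them all at once. The error in any such axiom comes from a linear relation among the four-term relators, and the coefficient of one monomial determines all these relations. We also observe that total symmetry is necessary.

## 1. Previous work and what is new

By work of Drinfeld [D] and Cartier [C], an infinitesimal braiding on a linear symmetric monoidal category integrates to a braided monoidal category. Cirio and Faria Martins [CM] introduced infinitesimal 2-braidings, for which the four-term relations hold only up to homotopy. They also introduced the conditions of total symmetry and coherence. Kemp, Laugwitz and Schenkel [KLS] found that the hexagon identities then hold at order $h^2$ only up to explicit homotopies.

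The main theorem of Kemp [K1, Propositions 5.14, 5.25, 5.29] concerns a strict, totally symmetric infinitesimal 2-braiding $t$. It says that these homotopies satisfy the axioms of a braided monoidal 2-category exactly when $t$ is coherent. The proof substitutes the data into the axioms and simplifies each resulting equation. As far as I know it is the only complete proof, and it is the one cited in the later papers [K3, K4].

In [K2], Kemp verifies one axiom, the Breen polytope, to all orders by surface holonomy. In [K4] he shows that, for coherent $t$, all the axioms would hold automatically if the Drinfeld–Kohno 2-algebra had trivial cohomology. He leaves that statement as a conjecture.

**What is new** is a proof of Kemp's theorem, in both directions, without the axiom-by-axiom calculation.

- Sufficiency of coherence uses only the fact that each axiom equates two pastings with the same boundary. One formula, (7) below, covers every such pair.
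- Necessity follows from the same formula and the sum $\frac1{12}+\frac1{12}=\frac16$.

Section 4 adds a small complement: for a symmetric $t$, the Breen axiom forces total symmetry.

The idea of deducing the axioms from an absence of relations is due to Kemp [K4]. The point here is that modulo $h^3$ only an elementary quadratic statement is needed (Lemma 1), and that it gives the converse too. Lemmas 2 and 3 are versions of facts in [CM, KLS, K1], and the second-order pentagon and hexagon computations are classical. All of these are proved below. From the literature we use only definitions and Mac Lane's coherence theorem for symmetric monoidal categories.

## 2. Definitions and statement

The definitions are those of [K1]. The ground field $K$ has characteristic zero.

### Cochain 2-categories

A *cochain 2-category* is a dg category whose hom complexes lie in degrees $-1$ and $0$. A 2-cell $f\Rightarrow g$ is a morphism $q$ of degree $-1$ with $\partial q=f-g$. Thus 2-cells are composed by addition, reversed by negation, and whiskered by composition. Functors are dg functors, and $\boxtimes$ is the tensor product truncated to degrees $-1,0$.

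A *pseudonatural transformation* $\xi:F\Rightarrow G$ has components $\xi_U:FU\to GU$ of degree $0$. For each $f:U\to V$ of degree $0$ it also has a component $\xi\langle f\rangle:FU\to GV$ of degree $-1$, linear in $f$. They satisfy

$$
\begin{aligned}
\partial\,\xi\langle f\rangle&=G(f)\,\xi_U-\xi_V\,F(f), &&\text{(P1)}\\
\xi\langle\partial q\rangle&=G(q)\,\xi_U-\xi_V\,F(q)\quad\text{for $q:U\to V$ of degree $-1$}, &&\text{(P2)}\\
\xi\langle gf\rangle&=\xi\langle g\rangle\,F(f)+G(g)\,\xi\langle f\rangle. &&\text{(P3)}
\end{aligned}
$$

In particular $\xi\langle1\rangle=0$. Products are given by

$$
(\theta\xi)_U=\theta_U\xi_U,\qquad (\theta\xi)\langle f\rangle=\theta\langle f\rangle\,\xi_U+\theta_V\,\xi\langle f\rangle. \tag{1}
$$

For a family $X_U:FU\to GU$ of degree $-1$, put

$$
(dX)_U=\partial X_U,\qquad (dX)\langle f\rangle=G(f)X_U-X_VF(f).
$$

The family is a *modification* $\xi\Rrightarrow\xi'$ if $dX=\xi-\xi'$.

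### Infinitesimal 2-braidings

Let $(\mathcal C,\otimes,I,\gamma)$ be a symmetric strict monoidal cochain 2-category; in particular $\gamma$ is strictly natural. An *infinitesimal 2-braiding* is a pseudonatural transformation $t:\otimes\Rightarrow\otimes$. We write $t\langle f,g\rangle$ for $t\langle f\boxtimes g\rangle$.

We use the usual index notation for variable objects $U_1,\dots,U_n$. All reorderings of $U_1\otimes\dots\otimes U_n$ are identified by the canonical permutation isomorphisms built from $\gamma$, and identity tensor factors are omitted. This is legitimate by Mac Lane's theorem and the naturality of $\gamma$. Doing the same *inside* $\langle\ \rangle$ needs an argument, which is Lemma 2.

A *block* is a nonempty list of distinct indices, and stands for the tensor product of those objects. Blocks in one subscript are disjoint, and $(AB)$ denotes concatenation. Thus $t_{AB}$ is $t$ applied to the objects $A$ and $B$.

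We call $t$

- *strict* if $t_{1(23)}=t_{12}+t_{13}$ and $t_{(12)3}=t_{13}+t_{23}$;
- *symmetric* if $t_{21}=t_{12}$;
- *totally symmetric* if it is symmetric and $t\langle\gamma_{U,V},1_W\rangle=0$ for all $U,V,W$.

The first two conditions are equalities of pseudonatural transformations. Strictness gives

$$
t_{AB}=\sum_{i\in A,\ j\in B}t_{ij}. \tag{2}
$$

For symmetric $t$, put

$$
L_{AB;C}=t\langle t_{AB},1_C\rangle=t\langle 1_C,t_{AB}\rangle,\qquad J_{ijk}=L_{ij;k}+L_{jk;i}+L_{ik;j}.
$$

Kemp's four-term relationators are $\mathcal L=L_{12;3}$ and $\mathcal R=L_{23;1}$. A symmetric $t$ is *coherent* if $J_{123}=0$ for all $U_1,U_2,U_3$.

### Braided structures

By a *braided structure* we mean a braided pentagonal strictly-unital monoidal structure in the sense of [K1, Definitions 2.23, 2.25]. This is a special case of a braided monoidal bicategory [SP, Appendix C]. It consists of pseudonatural isomorphisms $\alpha$ (the associator) and $\sigma$ (the braiding) with

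$$
\alpha_{-,I,-}=1,\qquad \alpha_{234}\,\alpha_{1(23)4}\,\alpha_{123}=\alpha_{12(34)}\,\alpha_{(12)34},
$$

and of modifications

$$
\begin{aligned}
H^L&:\ \alpha_{231}\,\sigma_{1(23)}\,\alpha_{123}\ \Rrightarrow\ \sigma_{13}\,\alpha_{213}\,\sigma_{12},\\
H^R&:\ \alpha^{-1}_{312}\,\sigma_{(12)3}\,\alpha^{-1}_{123}\ \Rrightarrow\ \sigma_{13}\,\alpha^{-1}_{132}\,\sigma_{23}.
\end{aligned}
$$

These are subject to five axioms: the associahedron, the left and right tetrahedra, the hexahedron, and the Breen polytope.

The five axioms have a common form. A *vertex* is a bracketed ordering of $1,\dots,n$. An *edge* applies $\alpha$, $\alpha^{-1}$ or $\sigma$ to a subword. A *face* is a pair of parallel paths with a 2-cell between them, its *filler*, of one of the following kinds:

- a pentagon, a cancellation of $\alpha$ against $\alpha^{-1}$, or an interchange of two edges acting on disjoint subwords, each with filler $0$;
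- a hexagon, with filler $H^L_{ABC}$ or $H^R_{ABC}$;
- a naturality square for an edge $\xi$ and an edge $f$ acting inside one argument of $\xi$, with filler $\xi\langle f\rangle:f\xi\Rightarrow\xi f$.

A *pasting* from $p$ to $q$ is a sequence of paths, starting at $p$ and ending at $q$, in which each step crosses one face. Its *value* is the sum of the whiskered fillers, with a minus sign for each face crossed backwards. **Each axiom says that two particular pastings with the same $p$ and $q$ have the same value.** (Remark 3 notes a misprint in one diagram of [K1].)

This is all we need when $t$ is coherent. For general $t$ we also read two facts off the defining diagrams.

**(A)** With whiskers omitted, the Breen axiom is

$$
H^L_{132}-H^L_{123}+\sigma\langle1,\sigma_{23}\rangle=H^R_{123}-H^R_{213}-\sigma\langle\sigma_{12},1\rangle .
$$

**(B)** In the other four axioms, every naturality square involves an associator, and every hexagon has its blocks in increasing order $A<B<C$. The associahedron has no hexagons. Those of the other three axioms are:

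- left tetrahedron: $H^L_{12(34)},\ H^L_{1(23)4},\ H^L_{123},\ H^L_{134}$;
- right tetrahedron: $H^R_{(12)34},\ H^R_{1(23)4},\ H^R_{234},\ H^R_{124}$;
- hexahedron: $H^R_{12(34)},\ H^R_{123},\ H^R_{124},\ H^L_{(12)34},\ H^L_{134},\ H^L_{234}$.

### The theorem

**Theorem** (Kemp). *Let $t$ be a strict, totally symmetric infinitesimal 2-braiding on $\mathcal C$. Extend scalars to $K[h]/(h^3)$ and put*

$$
\alpha=1+\tfrac{h^2}{24}[t_{12},t_{23}],\qquad \sigma=\gamma\,e^{ht/2},
$$

$$
H^L=\tfrac{h^2}{24}\,\gamma_{1(23)}\,(2L_{12;3}+L_{23;1}),\qquad H^R=\tfrac{h^2}{24}\,\gamma_{(12)3}\,(L_{12;3}+2L_{23;1}).
$$

*These data satisfy every requirement of a braided structure except possibly the Breen axiom, whose two sides differ by $\frac{h^2}{6}J_{123}$. Hence they form a braided structure if and only if $t$ is coherent.*

## 3. Proof

### 3.1 Relations among the four-term relators

Let $\mathcal F$ be the associative $K$-algebra with generators $x_{ij}=x_{ji}$, for distinct $i,j\le n$, and relations $[x_{ij},x_{kl}]=0$ for distinct $i,j,k,l$. We do not impose the four-term relations. Put

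$$
r_{ij;k}=[x_{ij},\,x_{ik}+x_{jk}],\qquad x_{AB}=\sum_{i\in A,\,j\in B}x_{ij},\qquad r_{AB;C}=\sum_{i\in A,\,j\in B,\,k\in C}r_{ij;k}.
$$

If a block $S$ contains $A$ and $B$ and is disjoint from $C$, the defining relations give

$$
[x_{AB},x_{SC}]=r_{AB;C}. \tag{3}
$$

Below, an unlabelled sum runs over unordered pairs $\{i,j\}$ and indices $k\notin\{i,j\}$. Its coefficients are scalars $m_{ij;k}=m_{ji;k}$.

**Lemma 1.** *If $\sum m_{ij;k}\,r_{ij;k}=0$, then $m_{ij;k}$ is symmetric in all three indices.*

*Proof.* The monomial $x_{ij}x_{ik}$ does not occur in the quadratic relations defining $\mathcal F$, so its coefficient is well defined. It occurs only in $r_{ij;k}$ and $r_{ik;j}$, and its coefficient in the sum is $m_{ij;k}-m_{ik;j}$. ∎

### 3.2 The homotopies $L$

**Lemma 2.** *We have $L_{ij;k}=L_{ji;k}$. If $A,B,C,S$ are as in (3) and $\pi$ is a permutation isomorphism with source $S$, then*

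$$
t\langle\pi,1_C\rangle=0,\qquad t\langle\pi\,t_{AB},1_C\rangle=L_{AB;C}=\sum_{i\in A,\,j\in B,\,k\in C}L_{ij;k}.
$$

*The same holds with the two arguments of $t\langle\ ,\ \rangle$ exchanged.*

*Proof.* Put $\delta_C(f)=t\langle f,1_C\rangle$. By symmetry this equals $t\langle1_C,f\rangle$. Since $t\langle1,1\rangle=0$, the degree $-1$ components of the two strictness relations give

$$
\delta_C(f)=\sum_{k\in C}\delta_k(f),\qquad \delta_C(1\otimes f\otimes1)=\delta_C(f).
$$

By total symmetry, $\delta_C$ therefore kills every $1\otimes\gamma\otimes1$. By (P3), it kills every permutation, and $\delta_C(\pi f\pi')=\delta_C(f)$ for permutations $\pi,\pi'$. So the index notation is valid inside the linear map $\delta_C$. Now apply $\delta_C$ to (2), and $\delta_k$ to $t_{ij}=t_{ji}$. ∎

**Lemma 3.** *The assignment $x_{ij}\mapsto t_{ij}$ defines a homomorphism from $\mathcal F$ to the algebra of pseudonatural endomorphisms of the $n$-fold tensor product. It sends $r_{ij;k}$ to $dL_{ij;k}$.*

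*Proof.* Let $\xi$ and $\theta$ be pseudonatural endomorphisms of functors $F$ and $G$ such that $GF$ is defined. Put $a=G\xi$, $b=\theta F$ and $X_U=\theta\langle\xi_U\rangle$. We claim that

$$
dX=[a,b]. \tag{4}
$$

On objects this is (P1). For $f:U\to V$, apply $\theta\langle-\rangle$ to $\partial\,\xi\langle f\rangle=F(f)\xi_U-\xi_VF(f)$. Using (P2) on the left and (P3) on the right, we get

$$
a\langle f\rangle\,b_U-b_V\,a\langle f\rangle=b\langle f\rangle\,a_U+GF(f)\,X_U-X_V\,GF(f)-a_V\,b\langle f\rangle .
$$

By (1), this says $(dX)\langle f\rangle=[a,b]\langle f\rangle$, which proves (4).

Taking $\xi=t\boxtimes1$ and $\theta=t$ gives

$$
dL_{12;3}=[t_{12},t_{(12)3}]=[t_{12},t_{13}+t_{23}].
$$

Taking $\xi=t\boxtimes1\boxtimes1$ and $\theta=1\otimes t$ gives $X=t\otimes t\langle1,1\rangle=0$, and hence $[t_{12},t_{34}]=0$. The lemma follows by tensoring with identities and relabelling. ∎

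### 3.3 Faces

Give each edge a *symbol* in $\mathcal F[h]/(h^3)$ by writing $x$ in place of $t$:

$$
\hat\alpha^{\pm1}_{ABC}=1\pm\tfrac{h^2}{24}[x_{AB},x_{BC}],\qquad \hat\sigma_{AB}=e^{hx_{AB}/2}.
$$

The symbol $\hat p$ of a path $p$ is the product of the symbols of its edges.

**Lemma 4.** *For each face $p\Rightarrow q$, the difference $\hat p-\hat q$ is given by the table below. The filler is the same expression with $L$ in place of $r$.*

| Face | $\hat p-\hat q$ |
|---|---|
| pentagon, cancellation, interchange | $0$ |
| left hexagon on $A,B,C$ | $\frac{h^2}{24}(2r_{AB;C}+r_{BC;A})$ |
| right hexagon on $A,B,C$ | $\frac{h^2}{24}(r_{AB;C}+2r_{BC;A})$ |
| naturality square involving an associator | $0$ |
| naturality square of $\sigma_{SC}$ or $\sigma_{CS}$, with $\sigma_{AB}$ inside $S$ | $\frac{h^2}{4}\,r_{AB;C}$ |

*Proof.* In the first three rows the filler is as stated by definition, so we only compute symbols. Cancellations and interchanges are immediate. For the pentagon on $A,B,C,D$, the difference is $h^2/24$ times

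$$
\begin{aligned}
&[x_{BC},x_{CD}]+[x_{AB}+x_{AC},\,x_{BD}+x_{CD}]+[x_{AB},x_{BC}]\\
&\qquad-[x_{AB},\,x_{BC}+x_{BD}]-[x_{AC}+x_{BC},\,x_{CD}]\\
&=[x_{AB},x_{CD}]+[x_{AC},x_{BD}]=0 .
\end{aligned}
$$

For the left hexagon put $u=x_{AB}$, $v=x_{BC}$ and $w=x_{AC}$. Since $e^{h(u+w)/2}-e^{hw/2}e^{hu/2}=\frac{h^2}{8}[u,w]$, the difference is

$$
\tfrac{h^2}{24}\big([v,w]+[u,v]-[u,w]+3[u,w]\big)=\tfrac{h^2}{24}\big(2[u,v+w]+[v,u+w]\big).
$$

By (3), this is the stated entry. The right hexagon has the same symbols as the left hexagon on $C,B,A$, because $\hat\alpha^{-1}_{ABC}=\hat\alpha_{CBA}$ and $\hat\sigma_{AB}=\hat\sigma_{BA}$.

For a naturality square, expand $\xi=\xi_0+h\xi_1+h^2\xi_2$, and likewise $f$ and the two symbols. The transformation $\xi_0$ is strictly natural, so $\xi_0\langle-\rangle=0$. The morphism $f_0$ is a permutation, and $\xi$ is a polynomial in instances of $t$, up to a factor $\gamma$. So $\xi\langle f_0\rangle=0$ by Lemma 2 and (1). Hence

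$$
\xi\langle f\rangle=h^2\,\xi_1\langle f_1\rangle,\qquad \hat f\hat\xi-\hat\xi\hat f=h^2\,[\hat f_1,\hat\xi_1]. \tag{5}
$$

An associator has no term linear in $h$, so both expressions vanish if either edge is an associator. If both edges are braidings, the expressions are $\frac{h^2}4L_{AB;C}$ and $\frac{h^2}4r_{AB;C}$, by Lemma 2 and (3). ∎

### 3.4 Proof of the theorem

**The data are well formed.** The transformations $\alpha$ and $\sigma$ are invertible because they are invertible modulo $h$. Putting $U_2=U_3=I$ in the first strictness relation gives $t_{-,I}=2t_{-,I}$. Thus $t_{-,I}=0$ and $\alpha_{-,I,-}=1$.

By (2), the homomorphism of Lemma 3 sends the symbol of a path to the pseudonatural transformation that the path represents. Applied to the first three rows of the table, it gives the pentagon equation and shows that $dH^L$ and $dH^R$ each equal source minus target. So $H^L$ and $H^R$ are modifications of the required type.

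**All axioms at once.** By Lemma 2, $L_{AB;C}$ expands into single indices exactly as $r_{AB;C}$ does. So the table assigns to each face $p\Rightarrow q$ coefficients $m_{ij;k}$ such that

$$
\text{value}=h^2\sum m_{ij;k}\,L_{ij;k},\qquad \hat p-\hat q=h^2\sum m_{ij;k}\,r_{ij;k}. \tag{6}
$$

In the index notation every edge and every symbol is $1$ modulo $h$. Since $h^3=0$, whiskering changes neither quantity in (6). Along a pasting, the values add and the differences of symbols telescope. Therefore (6) holds for every pasting from $p$ to $q$, with $m$ the signed sum of the coefficients of its faces.

Now take two pastings $P,P'$ from $p$ to $q$, and let $m$ be the difference of their coefficients. The second equation in (6) gives $\sum m_{ij;k}r_{ij;k}=0$. By Lemma 1, $m$ is symmetric in all three indices. The first equation in (6) then gives

$$
\boxed{\ \operatorname{value}(P)-\operatorname{value}(P')=h^2\sum_{i<j<k}m_{ik;j}\,J_{ijk}.\ } \tag{7}
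$$

If $t$ is coherent, the right side is zero, so all five axioms hold.

**General $t$.** To evaluate (7), we need only count the terms $L_{ik;j}$ whose last index lies between the other two. A hexagon with $A<B<C$ has no such term. So by (B), the four axioms other than Breen hold whether or not $t$ is coherent.

In the Breen axiom (A), the term $L_{13;2}$ occurs only in $H^L_{132}$ on the left and in $-H^R_{213}$ on the right. Hence

$$
m_{13;2}=\tfrac1{12}+\tfrac1{12}=\tfrac16 .
$$

The left side minus the right side is therefore $\frac{h^2}{6}J_{123}$. It vanishes for all objects if and only if $t$ is coherent. ∎

## 4. Remarks

**1. First order, and necessity of total symmetry.** Let $t$ be any infinitesimal 2-braiding. Work modulo $h^2$, with $\alpha=1$, $\sigma=\gamma(1+\frac h2t)$ and zero hexagonators. The hexagon equations $\sigma_{1(23)}=\sigma_{13}\sigma_{12}$ and $\sigma_{(12)3}=\sigma_{13}\sigma_{23}$ say exactly that $t$ is strict. The Breen axiom says

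$$
t\langle1,\gamma_{23}\rangle+t\langle\gamma_{12},1\rangle=0 .
$$

This recovers the first-order result [K1, Theorem 4.7].

Suppose now that $t$ is symmetric, and put $s_{ij;k}=t\langle\gamma_{ij},1_k\rangle$. The last equation reads $s_{12;3}=-s_{23;1}$ for all triples of objects. Applying it three times gives

$$
s_{12;3}=-s_{23;1}=s_{31;2}=-s_{12;3},
$$

so $s_{12;3}=0$. This gives a sharper form of the theorem: *for a strict symmetric $t$, the data of the theorem form a braided structure if and only if $t$ is both totally symmetric and coherent.*

**2. The monoidal part.** If no edge is a braiding, then only the $t_{ij}$ with $i<j$ occur, and $f_0=1$ in the derivation of (5). So our proofs of the unit condition, the pentagon and the associahedron use only strictness, as in [K1, Proposition 5.14].

**3. A misprint.** In the right tetrahedron as printed in [K1], the cells $H^R_{1(23)4}$ and $H^R_{234}$ are marked as reversed, although the diagram crosses them from source to target. The resulting two signs are repeated in [K4]. With those labels the diagram is not a pasting. We use the standard axiom, the mirror image of the left tetrahedron, which is also how [K1] treats it in the proof of Proposition 5.25. For the data above it reads

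$$
H^R_{(12)34}=H^R_{1(23)4}+H^R_{234}-H^R_{124}.
$$

**4. Scope.** For coherent $t$, formula (7) shows directly that all parallel pastings agree. This is consistent with Gurski's coherence theorem for braided monoidal bicategories [G], which we have not used. The step in which whiskers are discarded relies on $h^3=0$, and we make no claim about the all-orders conjecture of [K4].
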